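# A short proof of the Bergweiler–Eremenko theorem on simple islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Eremenko proved that a transcendental entire function of finite order with finitely many simple islands over two Jordan domains satisfies $\log M(r,f)\sim c\,r^{p/2}$, where the integer $p$ is determined by the ramification. We give a short proof that uses no quasiconformal mappings. We cut off $\operatorname{arccosh} f$ near the islands and solve one linear $\bar\partial$-equation. The proof also gives a power saving in the error term.

## 1. Introduction

Throughout, $D_1,D_2\subset\mathbb C$ are bounded Jordan domains with disjoint closures. An *island* of an entire function $f$ over a Jordan domain $G$ is a bounded component $U$ of $f^{-1}(G)$. It is simply connected, and $f:U\to G$ is proper. The degree $\mu(U)$ of this map is the *multiplicity* of $U$, and $U$ is *simple* if $\mu(U)=1$. When no domain is named, islands are over $D_1$ or $D_2$.

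**Theorem 1.** *Let $f$ be a transcendental entire function of finite order $\rho$ with only finitely many simple islands. Let $N$ be the number of critical points, counted with multiplicity, whose values lie outside $D_1\cup D_2$. Put*
$$p=2N+2+\sum_U(\mu(U)-2),$$
*where the sum is over all islands. Then $1\le p<\infty$, and there is $c>0$ such that for every $\alpha<1/8$*
$$\log M(r,f)=c\,r^{p/2}\bigl(1+O(r^{-\alpha})\bigr)\qquad(r\to\infty).$$
*In particular, $\rho=p/2$.*

If there are no simple islands, then $p\ge2$. So a non-constant entire function of order less than $1$ has a simple island, as Bloch [3] predicted in 1926. (Polynomials are covered by Lemma 3.)

### Previous results

When the islands are replaced by the preimages of two points, the result goes back to Valiron [9], Selberg [8], and Goldberg and Tairova [6]. Theorem 1, with $o(1)$ in place of $O(r^{-\alpha})$, is the main theorem of Bergweiler and Eremenko [2, Theorem 1.2]. We know of no other proof.

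Their proof has two parts.

- The topological part studies a line complex and its dual tree. It uses an induction on the tree and a lemma based on Beurling's capacity theorem and on removability of sets of capacity zero.
- The analytic part performs quasiconformal surgery on infinitely many Blaschke products, with uniform control of the dilatation. It then uses the measurable Riemann mapping theorem, Hölder continuity of quasiconformal maps, the lemma on the logarithmic derivative, and the Teichmüller–Wittich–Belinskii theorem.

### What is new

The proof in Sections 2–4 is new, as is the error term. The topological part becomes a count of crosscuts in a polygon. The analytic part uses none of the tools just listed. It rests on one observation: a cut-off version of $\operatorname{arccosh} f$ has real part of size about $r^{\rho}$, while its $\bar\partial$-derivative has $L^2$ norm only about $r^{\rho/2}$. It is therefore close to a polynomial in $\sqrt z$.

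Section 5 is not needed for Theorem 1. It recovers the following extension, stated in a remark in [2]. Here islands are understood to be relatively compact in $\Omega$.

**Theorem 2.** *Let $f$ be non-constant and holomorphic in a simply connected domain $\Omega\subset\mathbb C$. Suppose that $f^{-1}$ has finitely many transcendental singularities over $\overline{\mathbb C}$ and that $f$ has finitely many simple islands. Then $\Omega=\mathbb C$ and $f$ has finite order. Thus $f$ is a polynomial or satisfies the conclusions of Theorem 1.*

### Borrowed ideas

Pulling back a disc with a crosscut, and the Riemann–Hurwitz count in each piece, are taken from [2], which builds on [6]. The fact that a proper map has a simple island appears in [1, Lemma 4.2]. The inverse cosine comes from [8, 9]. Inverting an elliptic operator on a cylinder with an exponential weight is a standard device; see [7]. Eremenko [4] replaced quasiconformal methods by potential theory in a related problem.

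### Standard facts used

We quote two classical results on a non-constant entire function $f$ of finite order $\rho$.

**Denjoy–Carleman–Ahlfors theorem** [5, Chapter 5, §1]. *The function $f$ has finitely many asymptotic values, and each set $\{|f|>t\}$ has at most $\max(1,2\rho)$ components.*

**Ahlfors–Shimizu estimate** [5, Chapter 1]. *For every $\varepsilon>0$,*
$$\iint_{|z|<r}\frac{|f'|^2}{(1+|f|^2)^2}\le\pi\log^+M(er,f)+O(1)=O(r^{\rho+\varepsilon}).\tag{1}$$

We also use path lifting. Let $S$ be the set of critical values and finite asymptotic values of $f$. It is countable. A path that avoids $S$ lifts uniquely from any preimage of its initial point, and $f$ is a covering over any domain that avoids $S$.

## 2. The number $p$ counts the tracts

In Sections 2–4, $f$ is as in Theorem 1. Write $B_t$ for the open disc of radius $t$ about $0$. For a domain $V$, let $N(V)$ count the critical points in $V$ with values outside $D_1\cup D_2$, and put
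$$e(V)=2N(V)+\sum_{U\subset V}(\mu(U)-2).$$

**Lemma 3.** *Let $V$ be an island over a Jordan domain $G$.*

1. *If $G$ contains one of $\overline{D_1},\overline{D_2}$ and misses the other, then $e(V)=\mu(V)-2$.*
2. *If $G$ contains both, then $e(V)=-2$. In particular, $V$ contains a simple island.*

*Proof.* By the Riemann–Hurwitz formula, $N(V)=\mu(V)-1-\sum_{U\subset V}(\mu(U)-1)$. Hence
$$e(V)=2\mu(V)-2-\sum_{U\subset V}\mu(U).$$
The last sum is $\mu(V)$ in the first case and $2\mu(V)$ in the second. ∎

A *tract of level $t$* is a component of $\{|f|>t\}$.

**Proposition 4.** *We have $1\le p<\infty$, and the following hold for large $R$.*

(a) *For each $t\ge R$ there are exactly $p$ tracts of level $t$. A branch of $\log f$ maps each of them conformally onto a half-plane.*

(b) *There is a crosscut $\ell$ dividing $B_R$ into Jordan domains $G_1\supset\overline{D_1}$ and $G_2\supset\overline{D_2}$ such that all components of $f^{-1}(G_1\cup G_2)$, called* cells, *are bounded. All but finitely many cells are* regular: *they have multiplicity $2$ and contain a single island, also of multiplicity $2$.*

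*Proof.* Finite order and transcendence enter only through three facts:

- $f$ has finitely many asymptotic values;
- the number of tracts of level $t$ is bounded independently of $t$;
- each set $\{|f|<t\}$, $t>0$, is unbounded.

**Step 1. For large $t$, the set $\{|f|<t\}$ has no bounded component.**

Choose $t_0$ with $\overline{D_1}\cup\overline{D_2}\subset B_{t_0}$. By Lemma 3, for $t\ge t_0$ each bounded component of $\{|f|<t\}$ contains a simple island. So the unbounded set $\{|f|<t_0\}$ has only finitely many bounded components, and therefore has an unbounded component $Y$.

Take a disc $\Delta$ that meets $Y$ and contains all simple islands. If $t>\max(t_0,\sup_\Delta|f|)$, then all simple islands lie in the unbounded component of $\{|f|<t\}$ containing $Y\cup\Delta$. Hence there is no bounded component.

**Step 2. The critical values are bounded.**

The function $f$ is unbounded in each tract, as one sees by lifting a radial ray that avoids $S$. So the number of tracts is non-decreasing in $t$, and it equals a constant $n\ge1$ for large $t$. Choose $R_0\ge t_0$ such that this and Step 1 hold for all $t\ge R_0$, and such that $B_{R_0}$ contains all finite asymptotic values. Each tract of level $R_0$ then contains exactly one tract of each higher level.

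Suppose that $f'(z_0)=0$ and $t=|f(z_0)|>R_0$. Near $z_0$, the sets $\{|f|>t\}$ and $\{|f|<t\}$ form at least four alternating sectors. The sectors where $|f|>t$ lie in one tract of level $R_0$, hence in one tract of level $t$. Join two of them within this tract. We obtain a Jordan curve through $z_0$ on which $|f|\ge t$, and on each side of it there is a sector where $|f|<t$. Its interior thus contains a component of $\{|f|<t\}$, contrary to Step 1.

**Step 3. The tracts are half-planes.**

By Step 2, $f$ is a covering from each tract of level $R_0$ onto $\mathbb C\setminus\overline{B_{R_0}}$. If the degree were finite, the preimage in that tract of a circle $\partial B_t$ with $t>R_0$ would be a Jordan curve. By the maximum principle this curve would enclose a component of $\{|f|<t\}$, contrary to Step 1. So the covering is universal. This proves (a) for any $R>R_0$, with $n$ in place of $p$.

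Fix $R>R_0$. Each tract of level $R$ is bounded by one simple curve, which tends to infinity in both directions and is mapped by $f$ onto $\partial B_R$ as a universal covering. These $n$ curves are disjoint. By the Schoenflies theorem, $X=\{|f|\le R\}$ is therefore homeomorphic to a closed disc with $n$ boundary points removed. We call these points the *ends* of $X$.

**Step 4. The count.**

Choose a polygonal crosscut $\ell$ of $B_R$ that separates $\overline{D_1}$ from $\overline{D_2}$ and avoids the countable set $S$. Call its lifts *rungs*. They are disjoint compact crosscuts of $X$, and they divide the interior of $X$ into the cells. Since $f$ is locally injective on the closed set $f^{-1}(\ell)$, a compact set meets only finitely many rungs. The multiplicity of a bounded cell is the number of rungs on its boundary, as one sees by counting the preimages of a point near $\ell$.

Choose disjoint half-disc neighbourhoods of the ends that meet no simple island, and let $E$ be one of them. It is bounded by a compact crosscut and two *sides* lying on $\partial X$. Infinitely many rungs start on the sides, and only finitely many meet the crosscut. So infinitely many rungs lie in $E$.

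No rung in $E$ has both endpoints on the same side. Such a rung would cut off a compact part of $E$. An innermost rung in that part would bound a cell of multiplicity $1$, and this cell would contain a simple island.

Thus the rungs in $E$ join its two sides. They form a *ladder*: a sequence of bounded cells tending to the end, each bordered by two rungs. These cells have multiplicity $2$ and contain no simple island, so they are regular.

Removing the $n$ ladders from $X$ leaves a compact disc $X_0$, with $n$ rungs on its boundary and, say, $m$ rungs across it. It consists of $m+1$ cells. This proves (b).

All islands and all critical points lie in cells. Regular cells contribute nothing to $N$ or to $\sum(\mu(U)-2)$. So Lemma 3 gives
$$p-2=\sum_{V\subset X_0}(\mu(V)-2)=(2m+n)-2(m+1)=n-2.$$
Hence $p=n$. ∎

Tracts of high level are simply connected and do not contain $0$. So the function $f(z^2)$, which has order $2\rho$, has $2p\ge 2$ tracts of high level. The Denjoy–Carleman–Ahlfors theorem gives
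$$1\le p\le2\rho.\tag{2}$$

## 3. Cutting off $\operatorname{arccosh} f$

An affine change of the image plane alters $\log M(r,f)$ by $O(1)$. We may therefore assume that $a_1=1\in D_1$ and $a_2=-1\in D_2$. Write
$$\zeta=x+iy,\qquad F(\zeta)=f(e^\zeta),\qquad \bar\partial=\tfrac12(\partial_x+i\partial_y).$$

**Lemma 5.** *There are a smooth function $w$ on a half-plane $H=\{x>x_0\}$ and an integer $\kappa$ such that $w(\zeta)-\kappa\zeta$ has period $4\pi i$, and throughout $H$*
$$|\operatorname{Re}w|=\log^+|F|+O(1),\qquad |\bar\partial w|\le C\,\frac{|F'|}{1+|F|^2}.\tag{3}$$

*Proof.* Put $\omega_1=0$ and $\omega_2=\pi i$, so that $\cosh(\omega_j+t)=a_j\cosh t$. This is an even function of $t$ with non-zero second derivative at $0$. So near $a_j$ the equation
$$\cosh\bigl(\omega_j\pm\sqrt{Q_j(a)}\bigr)=a$$
defines a holomorphic function $Q_j$ with a simple zero at $a_j$. The domain $G_j$ is simply connected and omits the other branch point $-a_j$ of $\operatorname{arccosh}$. Hence $Q_j$ extends holomorphically to $G_j$. The equation shows that it has no other zero.

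Fix a smooth function $\eta:\mathbb C\to[0,1]$ that vanishes near $\overline{D_1}\cup\overline{D_2}$ and equals $1$ outside a compact set $K\subset G_1\cup G_2$.

Let $V$ be a regular cell over $G_j$, with island $U$. The function $Q_j(f)$ has exactly two zeros in $V$, counted with multiplicity, and both lie in $U$. Every closed curve in $V\setminus\overline U$ winds equally often around these two zeros. As $V$ is simply connected, $Q_j(f)$ has a holomorphic square root in $V\setminus\overline U$. Define
$$w_V=\omega_j+\eta(f)\sqrt{Q_j(f)}\quad\text{in }V\setminus\overline U,\qquad w_V=\omega_j\quad\text{on }\overline U.$$
This function is smooth in $V$. Where $f\notin K$, it is a holomorphic branch of $\operatorname{arccosh}f$. Where $f\in K$,
$$|w_V|\le C,\qquad|\bar\partial w_V|\le C|f'|,\tag{4}$$
with $C$ independent of $V$.

We now glue. As local functions take the $w_V$ on the regular cells, and a branch of $\operatorname{arccosh}f$ on each disc contained in $\{f\notin K\}$. By Proposition 4(b), their domains cover a set $\{|z|>e^{x_0}\}$. Distinct cells are disjoint, so all overlaps lie in $\{f\notin K\}$. On each component of an overlap, the two functions are therefore related by a unique element of the group
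$$\Gamma=\{t\mapsto\pm t+2\pi ik:\ k\in\mathbb Z\}.$$

Pull the local functions back to $H$ by $z=e^\zeta$. Continue one of them along paths, adjusting each successive function by the element of $\Gamma$ that makes it agree with its predecessor. Since $H$ is simply connected, the monodromy theorem gives a smooth function $w$ on $H$. Any two functions obtained in this way differ by one element of $\Gamma$.

The function $w(\zeta+2\pi i)$ is also obtained in this way. Hence $w(\zeta+2\pi i)=\pm w(\zeta)+2\pi ik$, with a fixed sign and a fixed $k$. Applying this twice gives the periodicity, with $\kappa=k$ for the plus sign and $\kappa=0$ for the minus sign.

Elements of $\Gamma$ change neither $|\operatorname{Re}w|$ nor $|\bar\partial w|$. Where $F\in K$, (3) therefore follows from (4). Elsewhere $w$ is holomorphic and $\cosh w=F$, so (3) follows from $\sinh|\operatorname{Re}w|\le|\cosh w|\le\cosh(\operatorname{Re}w)$. ∎

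## 4. Proof of Theorem 1

By (2), $\rho>0$. Fix $s\in(\rho/2,\rho)$ such that $[s,\rho)$ contains no element of $\frac12\mathbb Z$.

**Step 1. Solving the $\bar\partial$-equation.**

On the cylinder $Z=\mathbb C/4\pi i\mathbb Z$, put $g=2e^{-sx}\bar\partial w$ for $x>x_0$ and $g=0$ elsewhere. By (1), (3) and the substitution $z=e^\zeta$, the integral of $|g|^2$ over $\{t<x<t+1\}$ is $O(e^{(\rho+\varepsilon-2s)t})$. Since $2s>\rho$, we have $g\in L^2(Z)$.

The operator $2\bar\partial+s$ multiplies the character $e^{i\xi x+iky}$, where $\xi\in\mathbb R$ and $k\in\frac12\mathbb Z$, by $i\xi-k+s$. Since $s\notin\frac12\mathbb Z$, the modulus of this factor is at least a positive constant times $1+|\xi|$. Divide the Fourier transform of $g$ by this factor. By Plancherel's theorem, we obtain a function $u$ with
$$u,\ \partial_xu\in L^2(Z),\qquad(2\bar\partial+s)u=g.$$
Thus $\bar\partial(e^{sx}u)=\bar\partial w$ in $H$. By Weyl's lemma, the periodic function
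$$P=w-\kappa\zeta-e^{sx}u$$
is holomorphic in $H$. In particular, $u$ is smooth there. By the Cauchy–Schwarz inequality,
$$\text{the mean of }|u|\text{ over any disc of radius }\delta\le1\text{ is }O(1/\delta).\tag{5}$$

**Step 2. Liouville's argument.**

Apply the mean value property to $\operatorname{Re}P$ on discs of radius $1$. By (3) and (5), $\operatorname{Re}P=O(e^{(\rho+\varepsilon)x})$ as $x\to\infty$, for every $\varepsilon>0$.

Expand $P$ in a Laurent series $\sum_{k\in\frac12\mathbb Z}c_ke^{k\zeta}$. The coefficient of $e^{iky}$ in $2\operatorname{Re}P$ is $c_ke^{kx}+\overline{c_{-k}}\,e^{-kx}$. Hence $c_k=0$ for $k>\rho$.

Put $b=c_\rho$ if $2\rho\in\mathbb Z$, and $b=0$ otherwise. By the choice of $s$,
$$\operatorname{Re}w=\operatorname{Re}(be^{\rho\zeta})+O\bigl(e^{sx}(1+|u|)\bigr)\qquad(x\to\infty),\tag{6}$$
uniformly in $y$.

**Step 3. The maximum modulus.**

For $\zeta=x+iy$ with $x$ large, put $\delta=e^{-(\rho-s)x/2}$. Consider the two discs of radius $\delta$ centred at $\zeta$ and at $\zeta-\delta$. By (3), (5) and (6), the mean of $\log^+|F|$ over either disc is
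$$|\operatorname{Re}(be^{\rho\zeta})|+O\bigl(\delta e^{\rho x}+e^{sx}/\delta\bigr)=|\operatorname{Re}(be^{\rho\zeta})|+O\bigl(e^{(\rho+s)x/2}\bigr).$$
The first mean is at least $\log^+|F(\zeta)|$, by subharmonicity. The second is at most $\log M(e^x,f)$, by the maximum principle. Taking the maximum over $y$ gives
$$\log M(r,f)=|b|\,r^\rho+O\bigl(r^{(\rho+s)/2}\bigr).\tag{7}$$
Since $f$ has order $\rho>(\rho+s)/2$, we must have $b\ne0$. In particular, $q=2\rho$ is an integer.

**Step 4. We have $q=p$.**

By (2), it suffices to show that $q\le p$. For almost every $y$, both $u$ and $\partial_xu$ are square integrable along the horizontal half-line in $H$ at height $y$. Then $u$ is bounded on that half-line.

We can therefore choose $y_0$ with $\operatorname{Re}(be^{i\rho y_0})>0$ such that $u$ is bounded at each of the heights
$$y_k=y_0+2\pi k/q,\qquad 0\le k\le q.$$
By (6), $(-1)^k\operatorname{Re}w(x+iy_k)\to+\infty$ as $x\to\infty$. So by (3), $f\to\infty$ along each of the $q$ rays $\arg z=y_k$, $0\le k<q$.

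Choose $x_1>x_0$ such that $(-1)^k\operatorname{Re}w(x+iy_k)>0$ for $x\ge x_1$ and $0\le k\le q$. Using (3), choose $t>\max(R,M(e^{x_1},f))$ such that $\operatorname{Re}w\ne0$ wherever $|F|>t$.

We claim that the tails of the $q$ rays lie in different tracts of level $t$. Otherwise some path in $\{|f|>t\}$ would cross the sector between two consecutive rays. This path lies in $\{|z|>e^{x_1}\}$. So it lifts to a path in $\{x>x_1\}$ joining the heights $y_k$ and $y_{k+1}$, for some $k$. Along the lift, $\operatorname{Re}w$ changes sign without vanishing, which is impossible.

By Proposition 4(a), it follows that $q\le p$. Thus $\rho=p/2$.

Every $s\in(\rho-\frac14,\rho)$ now meets the conditions at the start of this section. So (7) gives the stated asymptotic formula with $c=|b|$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We may assume that $\Omega$ is $\mathbb C$ or the unit disc $\mathbb D$. Read "bounded" as "relatively compact in $\Omega$", and "tends to infinity" as "leaves every compact subset of $\Omega$".

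By hypothesis there are finitely many asymptotic values, so $S$ is countable. Lifted rays in different tracts of the same level define different singularities over $\infty$, so the number of tracts is bounded. By path lifting, all values outside $S$ are taken the same number $d\le\infty$ of times.

Suppose first that $d<\infty$. Counting multiplicity, no value is taken more than $d$ times, and the values taken fewer times form a closed countable set. If $\Omega=\mathbb D$, the elementary symmetric functions of the $d$ preimages are bounded and holomorphic off this set. They are then constant, which is absurd. So $\Omega=\mathbb C$, and $f$ is a polynomial by Picard's theorem.

Now let $d=\infty$. The three facts listed in the proof of Proposition 4 hold, so that proof applies. We keep its notation. Give $\Omega$ the conformal metric
$$\frac{|f'(z)|\,|dz|}{\max(R,|f(z)|)},$$
and let $\tau$ be the distance from $0$. Then $\log^+|f|\le\tau+C_0$ for some constant $C_0$. Each tract of level $R$ is isometric to a Euclidean half-plane via $\log f$, and each ladder cell has area at most $2\pi$.

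**Claim.** *The set $\{\tau\le t\}$ is relatively compact and has area $O(t^2)$ as $t\to\infty$.*

Put $\nu=0$ on $X_0$, $\nu=\pi m$ on the $m$-th cell of each ladder, and $\nu=|\log f|$ on each tract, using a fixed branch. Along a side of a ladder, $\arg f$ is monotone and changes by $2\pi$ every two cells. So these definitions agree up to $O(1)$ on common boundaries.

Since $N<\infty$, the closure of $S$ misses the graph $\Theta=\partial B_R\cup\ell$. Cover $\Theta$ by finitely many small discs that avoid $S$, each cut by $\Theta$ into two or three sectors. Each component of the preimage of such a disc is mapped homeomorphically. Hence the oscillation of $\nu$ on these components is uniformly bounded.

For a fixed small $\delta>0$, every path of length at most $\delta$ lies in one of these components, in one cell, or in one tract. In each case $\nu$ changes by $O(1)$ along it. Therefore $\nu\le C(1+\tau)$. So $\{\tau\le t\}$ is covered by $X_0$, by $O(t)$ closed ladder cells, and by $p$ closed Euclidean half-discs of radius $O(t)$. This proves the claim.

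For $t\ge2$ put $v=\log^+\min(\tau,t)$. This locally Lipschitz function vanishes on a fixed disc $\{|z|\le r_1\}$ and equals $\log t$ outside a compact set. By the claim, each set $\{2^j\le\tau<2^{j+1}\}$ contributes $O(1)$ to its Dirichlet integral. Since this integral is conformally invariant,
$$\iint_\Omega|\nabla v|^2=O(\log t).$$
The Cauchy–Schwarz inequality along radii now gives
$$\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta\le C\sqrt{\log t\,\log(r/r_1)}\qquad(r>r_1).\tag{8}$$
If $\Omega=\mathbb D$, letting $r\to1$ gives $\log t=O(\sqrt{\log t})$, which is false for large $t$. Hence $\Omega=\mathbb C$.

For large $r$, take $t=\log M(r,f)-C_0$. Then $v$ attains the value $\log t$ on every circle about $0$ with radius in $[r,2r]$. By the Cauchy–Schwarz inequality, its oscillation on one of these circles is $O(\sqrt{\log t})$. Together with (8), this gives $\log t=O(\sqrt{\log t\,\log r})$. Thus $\log\log M(r,f)=O(\log r)$, so $f$ has finite order. ∎
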